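\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\CT}{\widetilde{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\mult}{mult}

\title{Cubic threefolds and triple points of theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Casalaina-Martin's theorem that a principally polarized
abelian variety (ppav) of dimension five, whose theta divisor has isolated
singularities and a point of multiplicity at least three, is the intermediate
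Jacobian of a smooth cubic threefold. The proof needs neither a multiplicity
formula for Prym theta divisors nor a classification of linear series on
reducible curves.
\end{abstract}

\section*{Introduction}

Mumford \cite{Mu2} found that the theta divisor of the intermediate Jacobian $JX$
of a smooth cubic threefold $X$ is singular at just one point, where its tangent
cone is the cone over $X$. In the spirit of the Schottky problem, one would like to
recognize intermediate Jacobians by this singularity. Casalaina-Martin and Friedman
\cite{CMF} did so assuming that the triple point is the only singular point.
Casalaina-Martin then removed that assumption.

Let $I\subset\cA_5$ be the set of intermediate Jacobians of smooth cubic
threefolds. Define closed subsets of $\cA_5$ by
\[
N_1=\{\dim\Sing\Theta\ge1\},\qquad
S_3=\{\mult_x\Theta\ge3\text{ for some }x\}.
\]

\begin{mainthm}[{\cite[Theorem 1]{CM}}]\label{main}
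$I=S_3-(N_1\cap S_3)$. In particular, $\bar I$ is an irreducible component of $S_3$.
\end{mainthm}

The aim of this paper is a simpler proof. The argument in \cite{CM} builds on
\cite{CMF} and \cite{CM2}. It writes the ppav as the Prym variety of a cover of a
stable curve of genus six, computes multiplicities by lifting sections along
higher-order deformations of line bundles, and classifies the resulting linear
series on possibly reducible curves. We also pass through Prym varieties and plane
quintics, but we replace these computations by three observations, valid when
$\Sing\Theta$ is finite.
\begin{enumerate}
\item A triple point of a symmetric theta divisor is a two-torsion point.
Otherwise an intersection of total degree $120$ would have a point of
multiplicity at least $144$.
\item The triple point is therefore a theta characteristic on the covering curve.
It moves with the curve, and a parity argument and a dimension count let us
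deform to a smooth plane quintic. Thus the ppav lies in $\bar I$.
\item $I$ is closed in $\cA_5-N_1$. A general fibre of the Gauss map of the theta
divisor of $JX$ is a root system of type $E_6$, and its irreducibility prevents the
tangent cone from becoming singular.
\end{enumerate}

The conclusion of (1) also follows from a theorem of Musta\c t\u a and Popa
\cite[Theorem I]{MP}, proved with Hodge ideals. Our argument is elementary. Step (2)
uses the method of Mumford \cite{Mu1} and Harris \cite{H}. For smooth covers,
singular two-torsion points are described in \cite[Proposition 3.1]{LNR}. The
description of the Gauss fibre in (3) comes from Clemens and Griffiths \cite{CG};
see also \cite{K} and \cite[Proposition 3.10]{CGS}.

Casalaina-Martin also describes the part of $S_3$ lying in $N_1$, and bounds the
multiplicities of irreducible theta divisors. Meng and Popa \cite{MeP} have recently
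reproved those bounds in dimension at most five, and we do not return to them. Their
method does not identify the ppavs with an isolated point of maximal multiplicity.

We work over $\CC$. Section 1 collects the classical results we use and two
consequences for theta characteristics. Theorem \ref{main} is proved in Sections
2.1--2.3. Section 2.4 is a supplement, which recovers the description of all of
$S_3$ from Theorem \ref{main}. Only that supplement relies on Hodge ideals and on the
recent preprints \cite{GS,HJ,MeP}.

\section{Preliminaries}

\subsection{Fibres of the Gauss map}\label{gauss}

We use the following fact repeatedly \cite[\S12.4]{F}. Suppose that five germs of
functions on $\CC^5$, of orders $m_1,\dots,m_5$, have an isolated common zero. Then
their intersection multiplicity $\mu$ satisfies
\begin{equation}\label{local}
\mu\ge m_1\cdots m_5,
\end{equation}
with equality if and only if their leading forms have no common zero in $\PP^4$.

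Let $(A,\Theta)\in\cA_5-N_1$. Then $\Theta$ is irreducible, and $(A,\Theta)$ is
neither a product nor a Jacobian, since these lie in $N_1$. Put $V=T_0A$ and let
$\theta$ be a theta function on $V$ with divisor $\Theta$. For $v\in V$, the
derivative $\theta_v$ restricts to a section of $\OO_\Theta(\Theta)$. For a
hyperplane $W\subset V$ consider the scheme
\[
G_W(\Theta)=\{\theta=0,\ \theta_v=0\text{ for all }v\in W\}.
\]
It contains $\Sing\Theta$. Elsewhere it is the fibre over $W$ of the Gauss map of
$\Theta$, which is dominant. So for general $W$ it is a complete intersection of
length $\Theta^5=120$, and its part outside $\Sing\Theta$ is nonempty, reduced, and
disjoint from any proper closed subset of $\Theta$ given in advance. Since
$4\cdot3^4>120$, it follows from \eqref{local} that every point of $\Theta$ has
multiplicity at most three.

Now let $A=JX$. We recall the following from \cite{CG,B3,Mu2}. The Abel--Jacobi
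images of the cycles $\ell-\ell'$, for lines $\ell,\ell'\subset X$, form a symmetric
theta divisor $\Theta_X$. Its only singular point is $0$, and its projectivized
tangent cone there is $X\subset\PP(V)$. A general point of $\Theta_X$ comes from
skew lines $\ell,\ell'$, and the projectivized tangent hyperplane at that point is
their span.

For general $W$, the cubic surface $X\cap\PP(W)$ is smooth. Its divisor classes of
degree zero form a lattice $Q$ of type $E_6$, whose $72$ roots are the differences
of skew lines. The Abel--Jacobi map gives a homomorphism $u:Q\to JX$. As cycles,
\begin{equation}\label{roots}
G_W(\Theta_X)=48\,[0]+\sum_{\alpha\text{ a root}}[u(\alpha)].
\end{equation}
Indeed, $\PP(W)$ is not tangent to $X$, so the multiplicity at $0$ is $3\cdot2^4=48$
by \eqref{local}. There remain $72$ distinct points, and by the description of the
tangent hyperplanes each is the image of a root.

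\subsection{Prym varieties of nodal curves}\label{prym}

Let $\CT$ be a connected nodal curve with an involution $\tau$, such that
$C=\CT/\tau$ has arithmetic genus six. Write $\pi:\CT\to C$ for the quotient map.
We always assume:
\begin{itemize}
\item[$(\ast)$] $\tau$ fixes each node and both its branches, and fixes no other point;
\item[$(\sharp)$] every nonempty proper subcurve of $\CT$ meets its complementary
subcurve in at least four points.
\end{itemize}
We need the following facts. The first four are due to Beauville
\cite[\S\S3--6]{B1}; for the two conditions in (P1) see in particular Lemma 4.11 and
Theorem 5.4 there.

\begin{itemize}
\item[(P1)] Every ppav of dimension five which is neither a product nor a Jacobian
is the Prym variety $(P,\Xi)$ of such a cover.

\item[(P2)] We have $\pi^*\omega_C=\omega_{\CT}$ and $T_0P=H^1(\OO_{\CT})^-$. A
translate of $P$ is
\[
P^*=\{L\in\Pic\CT:\ \Nm L\cong\omega_C,\ h^0(L)\text{ even}\}.
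\]
The determinantal theta divisor $\{h^0(L)>0\}$ of $\CT$ cuts out $2\Xi$ on $P^*$. The
map $L\mapsto\tau^*L\cong\omega_{\CT}\otimes L^{-1}$ preserves $\Xi$, and is
multiplication by $-1$ when one of its fixed points is taken as origin.

\item[(P3)] Every irreducible component $\CT_i$ is $\tau$-invariant, and $P$ is
isogenous to the product of the Prym varieties $P_i$ of their normalizations. By
Hurwitz's formula, $\dim P_i=\frac12\deg(L|_{\CT_i})$ for $L\in P^*$.

\item[(P4)] The pair $(\CT,\tau)$ has a universal deformation over a polydisc $T$ of
dimension $15$. Near the $j$-th node it is $xy=t_j$, with $\tau(x,y)=(-x,-y)$. The
$t_j$ are part of a coordinate system, and the map from $T$ to the deformation space
of $C$ replaces each $t_j$ by $t_j^2$, so it is finite and open. The pairs
$(P_t^*,\Xi_t)$ form a family over $T$.

\item[(P5)] The Prym variety of a connected \'etale double cover of a \emph{smooth}
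plane quintic is either a Jacobian or the intermediate Jacobian of a smooth cubic
threefold \cite{Mu2,Ma,B2,B4}.
\end{itemize}

\subsection{Theta characteristics on double covers}\label{char}

Let $L\in P^*$ satisfy $\tau^*L\cong L$. We shrink $T$ as needed. Two-torsion points
are \'etale over the base, so $L$ extends to a family of $\tau$-invariant line
bundles $L_t\in P_t^*$. Lift $\tau$ to an involution of this family. The isomorphisms
\[
L_t^2\cong L_t\otimes\tau^*L_t=\pi^*\Nm L_t\cong\omega_{\CT_t}
\]
are then $\tau$-equivariant. Let $h^\pm(t)$ be the dimensions of the two eigenspaces
of $H^0(L_t)$. Changing the sign of the lift exchanges $h^+$ and $h^-$.

\begin{lem}\label{parity}
The parities of $h^+(t)$ and $h^-(t)$ are constant on $T$. If $h^+$ is odd, every
component of $\{t:h^+(t)\ge3\}$ has dimension at least $12$.
\end{lem}

\begin{proof}
We follow \cite{Mu1,H}, keeping track of $\tau$. Choose a $\tau$-invariant sum $D$ of
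disjoint sections through smooth points, with $H^0(L_t(-D))=0$. The spaces
$E=H^0(L_t(D)/L_t(-D))$ form a vector bundle of rank $2\deg D$ on $T$, with the
nondegenerate quadratic form $q(s)=\sum\operatorname{Res}s^2$. The subbundles
\[
E_1=H^0(L_t(D)),\qquad E_2=H^0(L_t/L_t(-D))
\]
have rank $\deg D$ and are isotropic, the first by the residue theorem. Their fibres
meet in $H^0(L_t)$. Since $\tau$ preserves $q$, $E_1$ and $E_2$, the eigenbundles
$E_1^\pm$ and $E_2^\pm$ are isotropic of half rank in the nondegenerate bundle
$E^\pm$, and their fibres meet in dimension $h^\pm(t)$.

The isotropic subspaces of half dimension form a smooth variety with two components,
distinguished by the parity of the dimension of the intersection with a fixed one.
In the odd component, the locus where this dimension is at least three has codimension
three. Trivializing $(E^\pm,q,E_2^\pm)$ and pulling back to $T$ gives both assertions.
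\end{proof}

\begin{pro}\label{quintic}
If $h^+(0)$ is odd and at least three, then $(P,\Xi)$ is a limit of Prym varieties
of \'etale double covers of smooth plane quintics.
\end{pro}

\begin{proof}
Let $T'$ be a component through $0$ of $\{h^+\ge3\}$, so that $\dim T'\ge12$, and let
$t\in T'$ be general. It suffices to show that $C_t$ is a plane quintic, since by (P4)
the cover can follow a smoothing of $C_t$ in the plane.

The locus in $T$ with four or more nodes has dimension at most $11$, so $\CT_t$ has
at most three nodes. Condition $(\sharp)$ persists when nodes are smoothed. Hence
$\CT_t$ is irreducible.

Take three independent invariant sections of $L_t$. Let $k$ be the number of nodes at
which all three vanish, and let $C'$ be the normalization of $C_t$ at the
corresponding $k$ nodes. The ratios of the sections are $\tau$-invariant, so they
define a morphism $\varphi:C'\to\PP^2$ whose image is not contained in a line. Put
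$d=\deg\varphi^*\OO(1)$. On the normalization of $\CT_t$ the three sections have at
least $2k$ common zeros, so $2d+2k\le\deg L_t=10$. Thus
\[
d\le5,\qquad p_a(C')=6-k\ge d+1 .
\]

If $\varphi$ is not birational onto its image, it is a double cover of a conic. Such
curves $C'$ depend on $2(6-k)-1$ parameters, and the points to be glued on $2k$ more.
The total is $11$, which contradicts $\dim T'\ge12$.

So $\varphi$ is birational onto its image, and $(d-1)(d-2)/2\ge p_a(C')\ge d+1$. This
forces $d=5$ and $k=0$. Then $C_t$ and its image both have arithmetic genus six, so
$\varphi$ is an embedding.
\end{proof}

\section{Theta divisors with a triple point}

\subsection{General statements}

The use of Lefschetz theorems to study the intersection of two translates of
$\Theta$ goes back to Beauville and Debarre \cite{BD}. We prove the case we need.

\begin{lem}\label{reduced}
If $(A,\Theta)\in\cA_5-N_1$, then two distinct translates of $\Theta$ meet
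transversally at the general point of each component of their intersection.
\end{lem}

\begin{proof}
Otherwise there is a threefold $Y\subset\Theta$ such that $\Theta^2-2[Y]$ is the class
of an effective cycle. Let $D\subset A$ be a general very ample divisor. It misses
$\Sing\Theta$, so $D\cap\Theta$ is a smooth threefold. By the Lefschetz hyperplane
theorem, applied twice, $\Pic A\cong\Pic(D\cap\Theta)$. Hence there is a line bundle
$N$ on $A$ with $[Y]\cdot D=N\cdot\Theta\cdot D$ in cohomology. Hard Lefschetz gives
$[Y]=N\cdot\Theta$.

Choose coordinates on $V$ in which $\Theta$ and $N$ are represented by $\sum\omega_j$
and $\sum\nu_j\omega_j$, where $\omega_j=\frac{\sqrt{-1}}2dz_j\wedge d\bar z_j$. A
product of three of the $\omega_j$ has nonnegative integral on every effective cycle.
Applied to $[Y]$ and $\Theta^2-2[Y]$, this gives
\begin{equation}\label{nu}
0\le\nu_i+\nu_j\le1\qquad(i\ne j).
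\end{equation}
As $2\nu_i=(\nu_i+\nu_j)+(\nu_i+\nu_k)-(\nu_j+\nu_k)$, every $\nu_i$ lies in
$[-\frac12,1]$.

The $\nu_i$ are the eigenvalues of the self-adjoint endomorphism
$e=\phi_\Theta^{-1}\phi_N$ of $A$. So $e^2-e$ is diagonalizable, with eigenvalues of
absolute value less than one. Its powers tend to zero and preserve the period
lattice, so $e^2=e$. A self-adjoint idempotent splits $(A,\Theta)$ as a product, and
therefore $e=0$ or $e=1$. The first contradicts $[Y]\ne0$, and the second
contradicts \eqref{nu}.
\end{proof}

\begin{pro}\label{torsion}
Let $(A,\Theta)\in\cA_5-N_1$, with $\Theta$ symmetric. If $\mult_x\Theta=3$, then
$2x=0$.
\end{pro}

\begin{proof}
Suppose $2x\ne0$. Lift $x$ to $V$ and put
\[
f(z)=\theta(x+z),\qquad g(z)=\theta(x-z).
\]
Their divisors $\Theta-x$ and $\Theta+x$ are distinct, and so meet in a threefold $Y$.
On $Y$, the pair $(df,dg)$ has rank at most one on a set of dimension at most two, by
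Lemma \ref{reduced}. It has rank zero on a finite set. Hence
\[
\dim\{(z,a)\in Y\times V: f_a(z)=g_a(z)=0\}\le\max(3+3,\,2+4,\,0+5)=6 .
\]
So for general $a\in V$, the equations $f_a=g_a=0$ cut out a curve on $Y$. Since $df$
has only finitely many zeros on this curve, the scheme
\[
f=g=f_a=g_a=f_b=0
\]
is finite for general $b\in V$. On the scheme defined by its predecessors, each of
the five equations is a section of a translate of $\OO_A(\Theta)$. The total length is
therefore $\Theta^5=120$.

At the origin, $h=f+g$ is an even function of order at least three, hence of order at
least four. The ideal of our scheme there is $(f,h,f_a,h_a,f_b)$. By \eqref{local} its
colength is at least
\[
3\cdot4\cdot2\cdot3\cdot2=144>120,
\]
a contradiction.
\end{proof}

As Grushevsky observed (see \cite[\S2.3]{CM}), a triple point at a two-torsion point
imposes only five conditions. This has the following consequence.

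\begin{cor}\label{dense}
The ppavs containing no abelian surface are dense in $S_3-N_1$.
\end{cor}

\begin{proof}
Let $\Omega_0$ be a period matrix of a point of $S_3-N_1$. By Section \ref{gauss} and
Proposition \ref{torsion}, some theta function with half-integral characteristic,
$\theta[m](\Omega_0,z)$, has order exactly three at $z=0$. So $m$ is odd. Near
$\Omega_0$, the five equations $\partial_{z_i}\theta[m](\Omega,0)=0$ define an analytic
set which maps to $S_3-N_1$, and all its components have dimension at least $10$. The
period matrices of ppavs containing an abelian surface form a countable union of
submanifolds of dimension $3+6=9$. Baire's theorem finishes the proof.
\end{proof}

\subsection{Limits of intermediate Jacobians}

\begin{pro}\label{closed}
$\bar I-N_1=I$.
\end{pro}

\begin{proof}
Let $(A,\Theta)\notin N_1$ be a limit of intermediate Jacobians $JX_n$. Choose period
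matrices $\Omega_n\to\Omega$, which identifies all tangent spaces with $V=\CC^5$. After
passing to a subsequence, $\Theta_{X_n}$ is the divisor of $\theta[m](\Omega_n,z)$ for
a fixed characteristic $m$. Take $\Theta$ to be the divisor of $\theta[m](\Omega,z)$.
It is symmetric and has multiplicity three at $0$, and its projectivized tangent cone
$X\subset\PP(V)$ is the limit of the $X_n$. It suffices to show that $X$ is smooth,
for then $(A,\Theta)=\lim JX_n=JX$.

Choose a hyperplane $W$ which is general for $\Theta$ and for all the $\Theta_{X_n}$.
For each of the finitely many nonzero $\varepsilon\in\Sing\Theta$, the set
$\Theta\cap(\Theta-\varepsilon)$ is a proper closed subset of $\Theta$. We may thus
assume that it contains no point of $G_W(\Theta)$ outside $\Sing\Theta$.

Identify the lattices of the surfaces $X_n\cap\PP(W)$ with one lattice $Q$. By
compactness, a subsequence of the homomorphisms $u_n:Q\to JX_n$ converges to a
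homomorphism $u:Q\to A$. Near $\Omega$ the schemes $G_W$ are finite complete
intersections, so their cycles vary continuously. Thus \eqref{roots} gives
\[
G_W(\Theta)=48\,[0]+\sum_\alpha[u(\alpha)] .
\]

Call a root $\alpha$ \emph{smooth} or \emph{singular} according as $\Theta$ is smooth
or singular at $u(\alpha)$. Both classes are stable under $\alpha\mapsto-\alpha$.
Smooth roots exist, because $G_W(\Theta)$ has points outside $\Sing\Theta$.

Suppose a singular root $\alpha$ is not orthogonal to a smooth root $\beta$. Changing
the sign of $\alpha$ if necessary, we may assume that $\alpha+\beta$ is a root. Put
$\varepsilon=u(\alpha)$. If $\varepsilon=0$, then $u(\alpha+\beta)=u(\beta)$, so
$G_W(\Theta)$ is not reduced at the smooth point $u(\beta)$. If $\varepsilon\ne0$, then
$u(\beta)+\varepsilon=u(\alpha+\beta)\in\Theta$, so
$u(\beta)\in\Theta\cap(\Theta-\varepsilon)$. Both contradict the choice of $W$.

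Hence the two classes are orthogonal. Since $E_6$ is irreducible, all roots are smooth,
and $G_W(\Theta)$ has multiplicity exactly $48=3\cdot2^4$ at the origin. Let $F$ be an
equation of $X$. By the equality case of \eqref{local}, the forms $F$ and $F_v$,
$v\in W$, have no common zero in $\PP(V)$. So $X$ is smooth.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The inclusion $I\subseteq S_3-N_1$ was recalled in Section \ref{gauss}. For the
converse, let $(A,\Theta)\in S_3-N_1$. By Proposition \ref{closed} it suffices to show
that $(A,\Theta)\in\bar I$. By Corollary \ref{dense} we may therefore assume that $A$
contains no abelian surface.

Write $(A,\Theta)=(P,\Xi)$ as in (P1), and let $L\in P^*$ be a triple point of $\Xi$.
Proposition \ref{torsion} and (P2) give $\tau^*L\cong L$, so Section \ref{char}
applies. Since $h^0(L)$ is even, $h^+(0)$ and $h^-(0)$ have the same parity.

\medskip\noindent\emph{They are not both even.}
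Suppose they are. For general $t\in T$, the curve $C_t$ is a general smooth curve of
genus six. The eigensheaves of $\pi_*L_t$ are theta characteristics on $C_t$, and they
are even by Lemma \ref{parity}. On a general curve no even theta characteristic has a
section, so $L_t\notin\Xi_t$. But the multiplicity of a symmetric theta divisor at a
two-torsion point has constant parity in families, and $\mult_L\Xi=3$.

\medskip\noindent\emph{They are not both equal to one.}
Suppose $s$ and $s'$ span the two eigenspaces. Near $L$, the theta divisor of $\CT$ is
the determinant of a $2\times2$ matrix vanishing at $L$. The linear part of this matrix
is the multiplication $H^0(L)\otimes H^0(\omega_{\CT}\otimes L^{-1})\to
H^0(\omega_{\CT})$, that is,
\[
\begin{pmatrix}s^2&ss'\\ ss'&s'^2\end{pmatrix}.
\]
The invariant forms $s^2$ and $s'^2$ vanish on $T_0P$. So the equation of $2\Xi$ has
quadratic term $-(ss')^2$, where $ss'\in H^0(\omega_{\CT})^-=(T_0P)^*$. As $\Xi$ is
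singular at $L$, we get $ss'=0$.

The supports of $s$ and $s'$ are thus proper subcurves with no common component. By
$(\sharp)$, each section vanishes at four or more points of its support, so $L$ has
degree at least four on each support. By (P3), $P$ is isogenous to a product of two
abelian varieties of dimension at least two. One of them is a surface, contrary to our
assumption.

\medskip
Hence one of $h^\pm(0)$ is odd and at least three, and we may take it to be $h^+(0)$.
By Proposition \ref{quintic}, $(A,\Theta)$ is a limit of Prym varieties of smooth plane
quintics. Those close to $(A,\Theta)$ lie outside the closed set $N_1$, so they are not
Jacobians. By (P5) they lie in $I$. Thus $(A,\Theta)\in\bar I$, and $I=S_3-N_1$.

Finally, $I$ is irreducible and we have just seen that it is open in $S_3$. So its
closure is an irreducible component. \qed

\subsection{The triple point locus}

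To pass from Theorem \ref{main} to non-isolated singularities we quote four results,
none of which depends on \cite{CM}. Let $(A,\Theta)\in\cA_5$ be indecomposable, with
$\Theta$ symmetric.
\begin{itemize}
\item[(a)] $\dim\Sing\Theta\le2$ \cite{EL}, and equality holds only for hyperelliptic
Jacobians \cite[Proposition 6.6]{B1}.
\item[(b)] The first Hodge ideal of $\Theta$ defines a symmetric subscheme $Z$,
supported in $\Sing\Theta$ and containing every point of multiplicity at least three.
It satisfies $H^i(\mathcal I_Z(2\Theta)\otimes\eta)=0$ for all $i>0$ and
$\eta\in\Pic^0A$ \cite[Theorems E and 28.2]{MP}.
\item[(c)] A nonempty proper subscheme with this vanishing property is integral, of
class $\Theta^c/c!$, where $c$ is its codimension \cite[Theorem 1.3]{HJ}; see also
\cite{MeP}.
\item[(d)] The space $\Gamma_{00}$ of sections of $\OO_A(2\Theta)$ of order at least
four at $0$ has dimension $16$ \cite{GG}. Its base locus is finite unless $(A,\Theta)$
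is a Jacobian \cite[Theorem 1]{GS}.
\end{itemize}

\begin{cor}[\cite{CM}]\label{indec}
The indecomposable members of $S_3$ are the members of $I$ and the hyperelliptic
Jacobians.
\end{cor}

\begin{proof}
By the theorems of Riemann and Clifford, a Jacobian of dimension five lies in $S_3$
exactly when the curve is hyperelliptic. Suppose that $(A,\Theta)$ is not a Jacobian and
that $\mult_x\Theta\ge3$. By (a) and (b), $x\in Z$ and $\dim Z\le1$. By (c) and the
Matsusaka--Ran criterion, $Z$ is not a curve. So $Z=\{x\}$ and $2x=0$. Translating
$\Theta$, we may assume $x=0$.

The sixteen sections $\theta^2$ and $\theta\theta_{ij}-\theta_i\theta_j$, $i\le j$, then
lie in $\Gamma_{00}$. They are independent, as one sees by restricting to $\Theta$ and
using the dominance of the Gauss map. So they span $\Gamma_{00}$. They all vanish on
$\Sing\Theta$, which is therefore finite by (d). Now Theorem \ref{main} applies.
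\end{proof}

Let $\bar J_4\subset\cA_4$ be the closure of the Jacobian locus, and
$\theta_{\rm null}\subset\cA_4$ the locus where an even theta constant vanishes.

\begin{cor}[\cite{CM}]
The irreducible components of $S_3$ are $\bar I$, $\cA_1\times\bar J_4$ and
$\cA_1\times\theta_{\rm null}$. Each has dimension ten.
\end{cor}

\begin{proof}
This deduction is the one in \cite{CM}. By Collino \cite{Co}, $\bar I$ contains the
closure of the hyperelliptic locus, so by Corollary \ref{indec} only products remain.
The product of an elliptic curve and a fourfold lies in $S_3$ exactly when the theta
divisor of the fourfold is singular. By \cite{B1}, such fourfolds form the two
irreducible divisors $\bar J_4$ and $\theta_{\rm null}$. The product of an
indecomposable surface and an indecomposable threefold lies in $S_3$ only if the
threefold is a hyperelliptic Jacobian, and it is then a limit of hyperelliptic
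Jacobians. So $S_3$ is the union of the three loci, which are distinct, irreducible and
of dimension ten.
\end{proof}

\end{document}
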